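\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bE}{\mathbf{E}}

\title{A Short Proof of the Mean-Based Lower Bound\\
for Trace Reconstruction at Edit Distance Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a binary string is what remains after each bit is
independently deleted with probability $p$. A \emph{mean-based} algorithm tries
to identify the string from estimates of the expected value of each bit of a
trace. Grigorescu, Sudan and Zhu constructed two explicit $n$-bit strings within
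edit distance $4$ that such algorithms need $\exp(\Omega(\log^2 n))$ traces to
tell apart. Their proof passes to a circle in the complex plane and uses
trigonometric estimates on two arcs.

We give a shorter proof of this theorem, for every $p\in(0,1)$, with no complex
numbers and no case analysis. We write the difference of the mean traces as a
product in which each of $\Theta(\log n)$ factors is a difference of two nearby
binomial distributions. One variance computation bounds all of these factors.
\end{abstract}

\section{Introduction}

The deletion channel erases each bit of a string $\bx\in\{0,1\}^n$ independently
with probability $p$ and concatenates the surviving bits into a \emph{trace}.
Trace reconstruction~\cite{BKKM} asks how many independent traces are needed to
recover $\bx$. In the \emph{trace-distinguishing} variant the source is known to
be one of two given strings, and we must decide which.

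A natural strategy is to estimate the expectation of each coordinate of a trace
and to decide from these estimates alone. For such \emph{mean-based} algorithms
the worst-case complexity is $\exp(\Theta(n^{1/3}))$~\cite{DOS,NP}, but the proof
of the lower bound does not exhibit the hard strings. Grigorescu, Sudan and
Zhu~\cite{GSZ} showed that a super-polynomial lower bound holds for strings that
are explicit and only four insertions and deletions apart. In this note we
simplify the proof of their result.

\subsection{Our results}

We reprove the following theorem. The model is defined formally in
Appendix~\ref{sec:model}.

\begin{theorem}[{\cite[Theorem 2]{GSZ}}]\label{thm:main}
Fix $p\in(0,1)$. For all sufficiently large $n$ there are explicit distinct
strings $\bx,\by\in\{0,1\}^n$, at edit distance at most $4$, such that every
mean-based algorithm that distinguishes them with probability at least $2/3$
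needs $\exp(\Omega(\log^2 n))$ traces.
\end{theorem}

We deduce it from a non-asymptotic bound, Theorem~\ref{thm:concrete}. The strings
are those of~\cite{GSZ}, up to complementation and the choice of a common prefix
and suffix. Our contribution is the analysis, which also applies to their exact
strings (Remark~\ref{rem:original}) and to deletion probabilities as small as
$n^{-1+\gamma}$ for fixed $\gamma>0$ (Remark~\ref{rem:small-p}).

\subsection{Our techniques}

\paragraph{Mean traces.}
Pad a trace of $\bx$ with zeros to length $n$, and let $E_j(\bx)$ be the
expectation of its $j$-th bit. The vector
$\bE(\bx)=(E_0(\bx),\dots,E_{n-1}(\bx))$ is the \emph{mean trace}. Like earlier
work~\cite{HMPW,DOS,GSZ}, we start from the following observation, whose short
proof is in Appendix~\ref{sec:model}.

\begin{proposition}\label{prop:model}
If $\norm{\bE(\bx)-\bE(\by)}_{\ell_1}\le\eps$, then a mean-based algorithm needs
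at least $1/(3\eps)$ traces to distinguish $\bx$ from $\by$ with probability at
least $2/3$.
\end{proposition}

\paragraph{The argument of~\cite{GSZ}.}
Put $q=1-p$ and $w=p+qz$. The hard strings are designed so that
$\bE(\bx)-\bE(\by)$ lists the coefficients, in the variable $z$, of a polynomial
of the form
\[
  \pm\, q\,w^{\ell}\,(1-w^2)\prod_{j=0}^{k-1}\bigl(1-w^{3^j}\bigr),
\]
where $\ell$ is the length of a common prefix. In~\cite{GSZ}, Cauchy--Schwarz and
Parseval's identity reduce the problem to bounding this polynomial on the circle
$|z|=1$. The authors prove trigonometric estimates for $|w|$, $|1-w|$ and
$|1-w^d|$, and cut the circle into two arcs. On the arc away from $1$, the factor
$w^\ell$ is small. On the arc near $1$, they split the product and show that its
early factors outweigh its late ones.

\paragraph{Sharing the prefix among the factors.}
We take $\ell=km$ and give each factor of the product its own $m$ bits of the
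prefix. The $j$-th factor becomes $w^m-w^{m+3^j}$, whose coefficients are the
difference between the distributions $\mathrm{Bin}(m,q)$ and
$\mathrm{Bin}(m+3^j,q)$. These distributions have width of order $\sqrt m$, so
their $\ell_1$-distance is $O(3^j/\sqrt m)$. For $m=9^k$ every factor is
therefore small in the very norm that we need to bound. That norm is
submultiplicative, so it only remains to multiply the $k$ estimates.

\subsection{Related work}

Holenstein, Mitzenmacher, Panigrahy and Wieder~\cite{HMPW} proved a mean-based
lower bound of $n^{\Omega(\log n/\log\log n)}$ for worst-case reconstruction. The
tight bound is due to De, O'Donnell and Servedio~\cite{DOS} and to Nazarov and
Peres~\cite{NP}, from whom we take the generating function~\eqref{eq:gf}. Sima
and Bruck~\cite{SB} showed that unrestricted algorithms distinguish strings at
edit distance $d$ with $n^{O(d)}$ traces, so Theorem~\ref{thm:main} depends on
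the restriction to means. The only earlier proof of it that we know is the one
in~\cite{GSZ}.

Both the product $\prod_j(1-w^{3^j})$ and its realization by a two-step shift of
a perturbed alternating string come from~\cite{GSZ}. Products of this kind, whose
exponents are odd and have distinct subset sums, were studied by Borwein and
Mossinghoff~\cite{BM}. Our analytic tools are standard in probability. In
particular, R\"ollin and Ross~\cite[Lemma 3.4]{RR} bound higher differences of a
convolution by assigning one difference to each factor, and Section~4 of their
paper contains the Poisson analogue of the variance computation in our
Lemma~\ref{lem:binomial}. We prove everything that we use.

\paragraph{Recent work.}
For unrestricted algorithms, Burudgunte, Valiant and Wang~\cite{BVW} showed that
quasipolynomially many traces suffice in the worst case, and the
preprint~\cite{OAI} reports a lower bound of $n^{\Omega(\log\log n)}$. Neither
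statement implies Theorem~\ref{thm:main}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves the estimate for binomial
distributions. Section~\ref{sec:hard} proves Theorem~\ref{thm:concrete} and
deduces Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} raises an open
problem, and Appendix~\ref{sec:model} proves Proposition~\ref{prop:model}.

\section{Preliminaries}\label{sec:prelim}

Strings are indexed from $0$, and edit distance counts insertions and deletions.
For a real polynomial $f$ in the variable $z$, let $\norm{f}$ be the sum of the
absolute values of its coefficients. Expanding a product shows that
$\norm{fg}\le\norm{f}\norm{g}$.

Throughout, $q=1-p$ and $w$ stands for the polynomial $p+qz$. The coefficient of
$z^j$ in $w^i$ is the probability that exactly $j$ out of $i$ bits survive the
channel. In particular, $\norm{w^i}=1$. Bit $i$ of the source lands in position
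$j$ of the trace exactly when it survives together with $j$ of the $i$ bits
before it. Hence
\begin{equation}\label{eq:gf}
  \sum_{j=0}^{n-1}E_j(\bx)\,z^j=q\sum_{i=0}^{n-1}x_i\,w^i .
\end{equation}

\begin{lemma}\label{lem:binomial}
For all integers $m,d\ge1$ we have $\norm{w^m-w^{m+d}}\le d/\sqrt{pm}$.
\end{lemma}

\begin{proof}
Let $t\ge1$. For $0\le j\le t$, the coefficient of $z^j$ in $w^t$ is
$\binom tj q^jp^{t-j}$, and the coefficient in $w^{t-1}$ is $(t-j)/(pt)$ times
this. Let $D\sim\mathrm{Bin}(t,p)$ be the number of deletions among $t$ bits.
It has mean $pt$ and variance $pqt$, so
\[
  \norm{w^{t-1}-w^t}
  =\mathbb{E}\left|\frac{D}{pt}-1\right|
  \le\frac{\sqrt{\operatorname{Var}D}}{pt}
  \le\frac1{\sqrt{pt}} .
\]
Now sum over $t=m+1,\dots,m+d$ and use the triangle inequality.
\end{proof}

\section{Hard strings from differences of binomial distributions}\label{sec:hard}

The following theorem describes the strings and bounds the distance between their
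mean traces.

\begin{theorem}\label{thm:concrete}
Let $k,m\ge1$ and $n>km+3^k$ be integers, and put
\[
  S=\Bigl\{km+\sum_{j\in J}3^j \;:\; J\subseteq\{0,\dots,k-1\}\Bigr\}.
\]
Starting from the alternating string $\ba=0101\cdots$ of length $n$, form $\bx$
by flipping the positions in $S$, and form $\by$ by flipping the positions in
$S+2$. Then $\bx$ and $\by$ are distinct, their edit distance is at most $4$, and
for every $p\in(0,1)$,
\[
  \norm{\bE(\bx)-\bE(\by)}_{\ell_1}\le2\left(\frac{3^{k-1}}{pm}\right)^{k/2}.
\]
\end{theorem}

\begin{proof}
The largest flipped position is $km+(3^k+3)/2<n$, so the strings are well
defined. They differ in position $km$. Since $\ba$ has period $2$, we have
$y_{i+2}=x_i$ for $0\le i<n-2$. Thus $\by$ is obtained from $\bx$ by deleting two
bits at the end and inserting two at the front.

Flipping bit $i$ of $\ba$ changes it by $(-1)^i$. The powers of $3$ are odd and
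have distinct subset sums, so
\[
  \sum_{i=0}^{n-1}(x_i-y_i)\,w^i
  =(1-w^2)\sum_{i\in S}(-w)^i
  =(-1)^{km}(1-w^2)\prod_{j=0}^{k-1}\bigl(w^m-w^{m+3^j}\bigr).
\]
We have $\norm{1-w^2}\le2$. By~\eqref{eq:gf}, submultiplicativity and
Lemma~\ref{lem:binomial},
\[
  \norm{\bE(\bx)-\bE(\by)}_{\ell_1}
  \le2\prod_{j=0}^{k-1}\frac{3^j}{\sqrt{pm}}
  =2\left(\frac{3^{k-1}}{pm}\right)^{k/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge18$, let $k\ge1$ be the largest integer with $(k+1)9^k\le n$, so that
$k=\Theta(\log n)$. Theorem~\ref{thm:concrete} with $m=9^k$ gives explicit
strings, independent of $p$ and within edit distance $4$, such that
\[
  \norm{\bE(\bx)-\bE(\by)}_{\ell_1}
  \le2\,p^{-k/2}\,3^{-k(k+1)/2}
  =\exp\bigl(-\Omega(\log^2n)\bigr).
\]
Proposition~\ref{prop:model} finishes the proof.
\end{proof}

We close this section with two variations, neither of which is needed above.

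\begin{remark}[The original strings]\label{rem:original}
In~\cite[Theorem 9]{GSZ}, $k$ is odd and $N=\sum_{j=0}^k3^j$. The string
$\mathbf e$ is the alternating string $1010\cdots1$ of length $N+1$, flipped at
the subset sums of $\{1,3,\dots,3^k\}$. The hard pair is
$\bx=\mathbf b10\mathbf e$ and $\by=\mathbf b\mathbf e01$, for any
$\mathbf b\in\{0,1\}^N$. The computation above gives
\[
  f:=\sum_i(x_i-y_i)\,w^i=w^N(1-w^2)\prod_{j=0}^{k}\bigl(1-w^{3^j}\bigr).
\]
Let $r=\lfloor k/3\rfloor$ and $m=9^r$. As $rm\le27^r\le N$, we can attach $w^m$
to each of the first $r$ factors of the product and apply
Lemma~\ref{lem:binomial}. The leftover power of $w$ has norm $1$, and every other
factor has norm at most $2$. For fixed $p$ this yields
\[
  \norm f\le2^{k+2}\,p^{-r/2}\,3^{-r(r+1)/2}
  =\exp\bigl(-\Omega(\log^2N)\bigr).
\]
Since $|f(z)|\le\norm f$ for $|z|=1$, this also recovers the supremum bound
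stated there.
\end{remark}

\begin{remark}[Small deletion probabilities]\label{rem:small-p}
Fix $\gamma\in(0,1)$ and suppose that $n^{-1+\gamma}\le p<1$. For large $n$,
Theorem~\ref{thm:concrete} applies with $k=\lfloor(\gamma/2)\log_3n\rfloor$ and
$m=\lfloor n/(2k)\rfloor$. Then $3^{k-1}/(pm)=O(n^{-\gamma/2}\log n)$, so the
lower bound $\exp(\Omega(\log^2n))$ still holds, with a constant that depends
only on $\gamma$.
\end{remark}

\section{Conclusions and Open Problems}\label{sec:conclusion}

The lower bound at edit distance $4$ comes from multiplying $\Theta(\log n)$
distances between binomial distributions, each of size $n^{-\Omega(1)}$. This
construction has no room for more factors, because $k$ exponents with distinct
subset sums occupy $2^k$ positions of the string. We do not know whether some
other pair at constant edit distance, explicit or not, forces mean-based
algorithms to use $\exp(\omega(\log^2n))$ traces.

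\appendix

\section{Mean-based algorithms and the distance between mean traces}
\label{sec:model}

We follow the definition of De, O'Donnell and Servedio~\cite[Section 3.1]{DOS},
written for bits in $\{0,1\}$. A mean-based algorithm that is charged $T$ traces
receives an arbitrary vector within $\ell_1$-distance $1/T$ of the mean trace of
the source, and has no other access to the source.

One may instead let the algorithm gather its own estimates: it draws $T$
independent padded traces and reads one coordinate of each, chosen adaptively.
We prove Proposition~\ref{prop:model} under both conventions. As in~\cite{GSZ},
the lower bound rests only on the distance between mean traces, and says nothing
about tests that exploit correlations between bits of the same trace.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Under the first convention, if $T\le2/\eps$ then $(\bE(\bx)+\bE(\by))/2$ is a
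valid input for both sources. On this input the algorithm cannot give each of the
two answers with probability at least $2/3$.

Under the second, run the algorithm on both sources with the same internal
randomness. As long as the two runs have read the same bits, they request the
same coordinate $j$, and their next bits can be coupled to differ with
probability $|E_j(\bx)-E_j(\by)|\le\eps$. The outputs therefore differ with
probability at most $T\eps$. If each run is correct with probability at least
$2/3$, the outputs differ with probability at least $1/3$. Hence
$T\ge1/(3\eps)$.
\end{proof}

\end{document}
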